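# An elementary proof of Freeman's theorem on invertible Carnot groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freeman proved that the sub-Riemannian Carnot groups admitting a 1-quasiconformal metric inversion are the Heisenberg groups over $\mathbb R,\mathbb C,\mathbb H,\mathbb O$. We give a short proof that uses only two derivatives of the inversion. A linear differential equation along a ray shows that the step is at most two. A trace computation then produces the division algebra. No transformation groups and no structure theory of Lie algebras are needed.

## 1. Introduction

Let $G$ be a Carnot group with identity $e$ and stratified Lie algebra $\mathfrak n=V_1\oplus\dots\oplus V_s$. Fix an inner product on $V_1$, and let $d$ be the sub-Riemannian distance. A *metric inversion* at $p$ is a homeomorphism $\varphi$ of $G\setminus\{p\}$ such that, for some $L\ge1$,

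$$
\frac1L\,\frac{d(x,y)}{d(x,p)\,d(y,p)}\le d(\varphi x,\varphi y)\le L\,\frac{d(x,y)}{d(x,p)\,d(y,p)}. \tag{1}
$$

It is *1-quasiconformal* if, at every $x\neq p$,

$$
\limsup_{r\to0}\frac{\sup\{d(\varphi x,\varphi y):d(x,y)\le r\}}{\inf\{d(\varphi x,\varphi y):d(x,y)\ge r\}}\le1. \tag{2}
$$

Conjugating by a left translation, we always take $p=e$.

Let $\mathbb K\in\{\mathbb R,\mathbb C,\mathbb H,\mathbb O\}$ and $n\ge1$, with $n=1$ if $\mathbb K=\mathbb O$. The *generalized Heisenberg group* $H^n_{\mathbb K}$ has $V_1=\mathbb K^n$ with its standard inner product, $V_2=\operatorname{Im}\mathbb K$, and

$$
[v,w]=\operatorname{Im}h(w,v),\qquad h(w,v)=\sum_i w_i\bar v_i .
$$

**Theorem** (Freeman [F, Theorem 1.1]). *A sub-Riemannian Carnot group admits a 1-quasiconformal metric inversion if and only if it is isomorphic to a generalized Heisenberg group.*

Here an isomorphism preserves the layers and the inner product on $V_1$. This gives the strongest form of "only if". It is also the form in which "if" is true; see the remark in §5.

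### Previous proofs

Freeman studies a group generated by inversions and translations. He uses the regularity theorem of Capogna and Cowling [CC] and quasisymmetry estimates to show that its closure is locally compact. He then applies the classification of 2-transitive locally compact groups [K] and identifies $G$ through the Bruhat decomposition. The converse is deduced from [CDKR1].

The theorem also follows from a stronger, local result of Cowling and Ottazzi [CO, Theorem 4.1]: a Carnot group with a non-affine conformal map is the Iwasawa $N$ group of a simple Lie group of real rank one. This is the simplest earlier route I know. Besides [CC], it uses:

- finite-dimensionality of the conformal Tanaka prolongation [T, OW];
- the theorem that local isometries of Carnot groups are affine;
- a graded Levi decomposition and the theory of semisimple Lie algebras;
- the classification in real rank one, to obtain the explicit list.

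Freeman and Le Donne [FL] later treated inversions with $L=1$ on general homogeneous metric spaces, which is a different hypothesis.

### What is new

The proof below keeps [CC], which both earlier proofs use, and replaces the rest by calculus, linear algebra and Hurwitz's theorem. The two quoted results are the following.

**Regularity** [CC]. *A 1-quasiconformal homeomorphism between domains of a non-abelian sub-Riemannian Carnot group is smooth.*

**Hurwitz's theorem** [CS, Chapter 6]. *A finite-dimensional real algebra with a unit and a Euclidean norm satisfying $|bc|=|b||c|$ is isometrically isomorphic to $\mathbb R,\mathbb C,\mathbb H$ or $\mathbb O$.*

The new arguments are Propositions 1 and 2. Proposition 1 does not assume conformality, so it also gives a partial result towards [FL, Conjecture 1.1]. Sections 5 and 6 are short versions of known arguments from [CDKR1, CDKR2], included so that neither the explicit list nor the converse has to be quoted. The local theorem of [CO] is not reproved.

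## 2. The differential of an inversion

In exponential coordinates, $d(e,x)$ is comparable to $\sum_k|x_k|^{1/k}$, by homogeneity. Hence a $C^1$ curve with $d(\gamma(0),\gamma(t))=O(t)$ has horizontal initial velocity.

If $\gamma$ is horizontal, then $d(\gamma(0),\gamma(t))$ is at most the length of the arc and at least the distance between the projections of its endpoints to $V_1$. Hence $d(\gamma(0),\gamma(t))/|t|\to|\gamma'(0)|$. The same bounds give $d(x,x\exp Y)=|Y|$ for $Y\in V_1$.

Let $\varphi$ be a $C^2$ metric inversion. Write $F(x):\mathfrak n\to\mathfrak n$ for its differential at $x$, with tangent spaces identified with $\mathfrak n$ by left translation. Since $\varphi$ is locally Lipschitz, the preceding remarks give

$$
FV_1\subset V_1,\qquad |F(x)Y|=\lim_{t\to0^+}\frac{d(\varphi(x),\varphi(x\exp tY))}{t}\quad(Y\in V_1). \tag{3}
$$

By (1),

$$
L^{-1}|Y|\le d(e,x)^2\,|F(x)Y|\le L|Y|\qquad(Y\in V_1). \tag{4}
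$$

Let $\partial_Y$ denote differentiation along the left-invariant field $Y$. Pulling back the Maurer–Cartan equation by $\varphi$ gives

$$
(\partial_YF)W-(\partial_WF)Y=F[Y,W]-[FY,FW]\qquad(Y,W\in\mathfrak n). \tag{5}
$$

Put $V_{\le k}=V_1\oplus\dots\oplus V_k$. Taking $Y\in V_1$ and $W\in V_k$ in (5), we see by induction that $FV_{\le k}\subset V_{\le k}$. So $F$ is block triangular. Let $D$ be its block diagonal part. The $V_{k+1}$-component of the same equation gives

$$
D[Y,W]=[DY,DW]\qquad(Y\in V_1,\ W\in\mathfrak n). \tag{6}
$$

By (4) and (6), $D$ maps every layer onto itself, so $D$ and $F$ are invertible. For the same reason, $D(x)\to0$ as $x\to\infty$.

## 3. The step is at most two

**Proposition 1.** *If $G$ admits a $C^2$ metric inversion, then $[X,V_k]=V_{k+1}$ for every nonzero $X\in V_1$ and every $k\geq1$. Consequently $s\le2$.*

*Proof.* Let $\omega$ be a linear functional on $V_{k+1}$ that vanishes on $[X,V_k]$. We must show that $\omega=0$. Extend it by zero on the other layers, so that it vanishes on $[X,\mathfrak n]$ and on $V_{\le k}$. Then $\eta=\omega\circ F^{-1}$ also vanishes on $V_{\le k}$.

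Apply $\eta$ to (5) with $Y=X$. Two terms disappear, because $(\partial_WF)X\in V_1$ and $\eta(F[X,W])=\omega([X,W])=0$. Thus

$$
\eta\big((\partial_XF)W\big)=-\eta\big([FX,FW]\big).
$$

Since $\eta(FW)=\omega(W)$ is constant and $F$ is onto, this says

$$
\partial_X\eta=\eta\circ\operatorname{ad}(FX).
$$

On the ray $\exp(tX)$, $t\ge1$, this is a linear differential equation whose coefficient is $O(t^{-2})$ by (4). By Grönwall's inequality, $\eta$ is bounded on the ray. For $W\in V_{k+1}$ we therefore have

$$
\omega(W)=\eta(FW)=\eta(DW)\longrightarrow0\qquad(t\to\infty).
$$

Hence $\omega=0$.

In particular, $\operatorname{ad}X:V_1\to V_2$ is onto and kills $X$, so $\dim V_2<\dim V_1$. If there were a nonzero $\theta\in V_3^*$, then $X\mapsto\theta([X,\cdot\,])$ would be an injective linear map $V_1\to V_2^*$. This is impossible, so $V_3=0$. ∎

In the language of sub-Riemannian geometry, $\omega$ is an abnormal covector along the ray. The equation for $\eta$ expresses the classical invariance of abnormal curves under contact maps; see [M].

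## 4. Step two

Now let $\varphi$ be a 1-quasiconformal metric inversion. If $G$ is abelian, it is some $H^n_{\mathbb R}$ and there is nothing to prove. Otherwise $\varphi$ is smooth by [CC], and $s=2$ by Proposition 1.

Let $e_1,\dots,e_m$ be an orthonormal basis of $V_1$. Give $V_2^*$ the Euclidean norm $|\omega|^2=\frac1m\sum_{i,j}\omega([e_i,e_j])^2$, which does not depend on the basis. Give $V_2$ the dual norm, and declare $V_1\perp V_2$. Then every graded automorphism that is orthogonal on $V_1$ is orthogonal on $\mathfrak n$.

For $Z\in V_2$, define a skew-symmetric operator $J_Z$ on $V_1$ by

$$
\langle J_ZY,W\rangle=\langle Z,[Y,W]\rangle .
$$

Our choice of norm gives $\operatorname{tr}J_Z^2=-m|Z|^2$. Let $\mathfrak m$ be the space of skew-symmetric derivations of $\mathfrak n$ that preserve the layers. Pairing the derivation rule with $Z$ gives

$$
BJ_Z=J_ZB+J_{BZ}\qquad(B\in\mathfrak m). \tag{7}
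$$

### Two linear equations

By (2) and (3), $F(x)$ is a similarity on $V_1$, say with ratio $\lambda(x)$. By (6), $D=\delta_\lambda R$, where $R$ is an orthogonal graded automorphism and $\delta_\lambda$ multiplies $V_k$ by $\lambda^k$.

Fix a point $x\neq e$. Define $X\in V_1$, a linear map $Y\mapsto A_Y$ from $V_1$ to $\mathfrak m$, and a linear map $P:V_2\to V_1$ by evaluating at $x$:

$$
\langle X,Y\rangle=\partial_Y\log\lambda,\qquad A_Y=R^{-1}\partial_YR,\qquad FZ=DZ+DPZ .
$$

Then $D^{-1}\partial_YD=k\langle X,Y\rangle I+A_Y$ on $V_k$.

Let $Y,W\in V_1$ and $Z\in V_2$. Equation (5) for $(Y,W)$, and the $V_2$-component of (5) for $(Y,Z)$, read

$$
(\partial_YD)W-(\partial_WD)Y=DP[Y,W],\qquad(\partial_YD)Z=D[PZ,Y].
$$

Applying $D^{-1}$, we obtain

$$
A_YW-A_WY=P[Y,W]+\langle X,W\rangle Y-\langle X,Y\rangle W, \tag{A}
$$

$$
A_YZ=[PZ,Y]-2\langle X,Y\rangle Z. \tag{B}
$$

These are the equations of Tanaka's first prolongation [T], but we use no results about prolongations.

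The equations are linear in the triple $(X,A,P)$. So the vectors $X$ for which they have a solution $(A,P)$ form a subspace of $V_1$. This subspace contains the horizontal gradient of $\log\lambda$ at every point. If some $Y\ne0$ were orthogonal to it, then $\lambda(\exp tY)$ would be constant for $t>0$, contradicting (4). Hence **(A) and (B) have a solution for every $X\in V_1$.**

### Their consequences

**Proposition 2.** *Suppose that (A) and (B) have a solution for every $X\in V_1$. Then, for all $Z,Z'\in V_2$ and $X\in V_1$,*

$$
J_Z^2=-|Z|^2I,\qquad J_ZJ_{Z'}X\in\mathbb RX+\{J_{Z''}X:Z''\in V_2\}.
$$

*That is, $\mathfrak n$ is of Heisenberg type and satisfies the $J^2$-condition.*

*Proof.* Fix a unit vector $X$ and a solution $(A,P)$. Put $T=\operatorname{ad}X:V_1\to V_2$. Its adjoint is $T^*Z=J_ZX$. Put

$$
U=\{J_ZX:Z\in V_2\}=(\ker T)^\perp .
$$

*Step 1: a formula for $P$.* Pair (B) with $Z$. Since $A_Y$ is skew, we get $J_ZPZ=2|Z|^2X$. As $X$ was an arbitrary unit vector, $J_Z$ is invertible for $Z\ne0$, and

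$$
PZ=2|Z|^2J_Z^{-1}X. \tag{8}
$$

In particular $PZ\perp X$, because $J_Z^{-1}$ is skew.

*Step 2: $A_X=0$.* The right side of (A) is orthogonal to $X$. Hence $\langle W,A_YX\rangle=\langle Y,A_WX\rangle$, so the operator $W\mapsto A_WX$ is symmetric. Setting $Y=X$ in (A) and (B) gives

$$
A_X=PT+S\ \text{ on }V_1,\qquad A_X=-TP-2I\ \text{ on }V_2, \tag{9}
$$

where the operator $SW=A_WX+\langle X,W\rangle X-W$ is symmetric.

The product of a skew operator and a symmetric operator has trace zero. Therefore

$$
\operatorname{tr}_{\mathfrak n}(A_X^2)
=\operatorname{tr}_{V_1}(A_XPT)-\operatorname{tr}_{V_2}(A_XTP)
=\operatorname{tr}_{V_2}\big((TA_X-A_XT)P\big).
$$

Put $Y=A_XX$, which is orthogonal to $X$. The derivation rule and (B) give

$$
(TA_X-A_XT)PZ=[PZ,Y]=A_YZ .
$$

Thus $\operatorname{tr}_{\mathfrak n}(A_X^2)=\operatorname{tr}_{V_2}A_Y=0$. Since $A_X$ is skew, $A_X=0$. By (9),

$$
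TP=-2I,\qquad PT=-S\ \text{ is symmetric}. \tag{10}
$$

*Step 3: Heisenberg type.* Let $Z\ne0$. By (8) and (10), $[X,J_Z^{-1}X]\in\mathbb RZ$. This holds for every unit vector $X$, hence for every vector. Applying it to $J_ZX$ gives $[X,J_ZX]\in\mathbb RZ$ as well.

By (10), $-2P=PTP=T^*P^*P$, so $P$ takes values in $U$. Thus the nonzero vectors $J_Z^{-1}X$ and $J_ZX$ both lie in $U$, and $T$ sends both into $\mathbb RZ$. Since $T$ is injective on $U$, they are proportional.

So every unit vector $X$ is an eigenvector of $J_Z^2$. Hence $J_Z^2$ is scalar, and its trace shows that $J_Z^2=-|Z|^2I$.

*Step 4: the $J^2$-condition.* Now (8) reads $PZ=-2J_ZX$. So $U$ is the image of $P$, and (10) gives $S=-PT=2I$ on $U$. As $U\perp X$, this means

$$
A_WX=3W\qquad(W\in U).
$$

Take $W=J_ZX$ and $W'=J_{Z'}X$. By (7),

$$
A_WW'\equiv3J_{Z'}J_ZX,\qquad A_{W'}W\equiv3J_ZJ_{Z'}X\pmod U .
$$

By (A), $A_WW'-A_{W'}W=P[W,W']\in U$. Hence $(J_ZJ_{Z'}-J_{Z'}J_Z)X\in U$.

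Polarizing Step 3 gives $(J_ZJ_{Z'}+J_{Z'}J_Z)X=-2\langle Z,Z'\rangle X$. Adding the two relations finishes the proof. ∎

## 5. Identifying the group

Let $\mathbb K$ be the Euclidean space $\mathbb R\oplus V_2$, and put $J_{t+Z}=tI+J_Z$. By Proposition 2, $|J_cX|=|c||X|$, and each space $M_X=\{J_cX:c\in\mathbb K\}$ is invariant under every $J_b$. So for a unit vector $X$, the rule

$$
J_bJ_cX=J_{b*_Xc}\,X \tag{11}
$$

defines a bilinear product $*_X$ on $\mathbb K$ with unit $1$ and multiplicative norm. By Hurwitz's theorem this algebra is $\mathbb C$, $\mathbb H$ or $\mathbb O$, with imaginary part $1^\perp=V_2$.

Since the $J_Z$ are skew, $M_X^\perp$ is also invariant. Hence there is an orthogonal decomposition $V_1=M_{X_1}\oplus\dots\oplus M_{X_n}$ with unit vectors $X_i$.

If $X,X'$ are unit vectors with $M_X\perp M_{X'}$, then $*_X=*_{X'}$. To see this, write (11) for $(X+X')/\sqrt2$ and project onto the two summands. So all the $X_i$ define the same product, which we write as $bc$.

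The map $(c_i)\mapsto\sum_iJ_{c_i}X_i$ is an isometry $\mathbb K^n\to V_1$ that turns left multiplication by $Z$ into $J_Z$. In these coordinates,

$$
\langle Z,[v,w]\rangle=\langle Zv,w\rangle=\langle Z,h(w,v)\rangle,
$$

so $[v,w]=\operatorname{Im}h(w,v)$.

Finally, suppose $n\ge2$ and $|c|=1$. Then $J_cX_1$ defines the same product as $X_2$. Hence $J_aJ_bJ_cX_1=J_{ab}J_cX_1$, that is, $a(bc)=(ab)c$. So $\mathbb K=\mathbb O$ forces $n=1$. Therefore $G$ is isomorphic to $H^n_{\mathbb K}$, which proves "only if". ∎

**Remark.** The inner product matters. Take orthonormal $X_1,Y_1,X_2,Y_2$ whose only nonzero brackets are $[X_1,Y_1]=Z$ and $[X_2,Y_2]=2Z$. The underlying Lie group is that of $H^2_{\mathbb C}$, but $J_Z^2$ is not scalar. By §4, this metric admits no 1-quasiconformal metric inversion.

## 6. The converse

We check the classical Korányi inversion; compare [CDKR1, Theorems 4.2 and 5.1]. For $a,b,c\in\mathbb K$ and $v,w\in\mathbb K^n$ we use the standard identities

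$$
\langle cv,w\rangle=\langle v,\bar cw\rangle=\langle c,h(w,v)\rangle,\qquad\bar c(cv)=|c|^2v,
$$

together with

$$
|h(bw,av)|=|a||b||h(w,v)|. \tag{12}
$$

Identity (12) holds because either $\mathbb K$ is associative or $n=1$.

In exponential coordinates on $H^n_{\mathbb K}$, put

$$
q(v,z)=\tfrac14|v|^2+z\in\mathbb K,\qquad\rho(x,y)=|q(x^{-1}y)|^{1/2}.
$$

By homogeneity, $\rho$ is comparable to $d$. For $x=(v,z)\ne e$ and $a=q(x)$, define

$$
\sigma(x)=\big(a^{-1}v,\,-z/|a|^2\big).
$$

Then $q(\sigma x)=a^{-1}$, and $\sigma$ is a smooth involution of $H^n_{\mathbb K}\setminus\{e\}$.

**It is a metric inversion.** Let $y=(w,\zeta)\neq e$ and $b=q(y)$. From $x^{-1}y=(w-v,\ \zeta-z-\frac12[v,w])$ we get $q(x^{-1}y)=\bar a+b-\frac12h(w,v)$. Hence

$$
\rho(x,y)^4=|\bar a+b|^2-\big(\langle v,aw\rangle+\langle bv,w\rangle\big)+\tfrac14|h(w,v)|^2 .
$$

Applying $\sigma$ replaces $(a,b,v,w)$ by $(a^{-1},b^{-1},a^{-1}v,b^{-1}w)$. This divides each of the three terms by $|a|^2|b|^2$. For the first term, expand the square. For the third, use (12). The middle bracket becomes

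$$
|a|^{-2}\langle v,b^{-1}w\rangle+|b|^{-2}\langle a^{-1}v,w\rangle
=\frac{\langle bv,w\rangle+\langle v,aw\rangle}{|a|^2|b|^2}.
$$

Therefore

$$
\rho(\sigma x,\sigma y)=\frac{\rho(x,y)}{\rho(e,x)\,\rho(e,y)}, \tag{13}
$$

and $\sigma$ satisfies (1).

**It is 1-quasiconformal.** By (3), $\sigma$ preserves horizontal curves. A smooth horizontal curve $(v(t),z(t))$ starting at $e$ has $z'=\frac12[v,v']=O(t^2)$, so $z=O(t^3)$. By left invariance, $\rho(\gamma(0),\gamma(t))/|t|\to\frac12|\gamma'(0)|$ for every smooth horizontal curve $\gamma$.

So (13) shows that $\sigma$ multiplies the norm of every horizontal vector at $x$ by $\mu(x)=\rho(e,x)^{-2}$. Integrating along nearly shortest curves gives

$$
\limsup_{y\to x}\frac{d(\sigma x,\sigma y)}{d(x,y)}\le\mu(x).
$$

Apply the same bound to $\sigma^{-1}=\sigma$ at $\sigma x$, where $\mu(\sigma x)=1/\mu(x)$. It follows that the quotient converges to $\mu(x)$. Since $\sigma$ is a homeomorphism, points outside a neighbourhood of $x$ have images bounded away from $\sigma x$. Thus the numerator and the denominator in (2) are both $\mu(x)r+o(r)$, and $\sigma$ is 1-quasiconformal. This completes the proof of the theorem. ∎

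## References

[CC] L. Capogna and M. Cowling, *Conformality and Q-harmonicity in Carnot groups*, Duke Math. J. 135 (2006), 455–479.

[CDKR1] M. Cowling, A. H. Dooley, A. Korányi and F. Ricci, *H-type groups and Iwasawa decompositions*, Adv. Math. 87 (1991), 1–41.

[CDKR2] M. Cowling, A. H. Dooley, A. Korányi and F. Ricci, *An approach to symmetric spaces of rank one via groups of Heisenberg type*, J. Geom. Anal. 8 (1998), 199–237.

[CO] M. G. Cowling and A. Ottazzi, *Conformal maps of Carnot groups*, Ann. Acad. Sci. Fenn. Math. 40 (2015), 203–213; arXiv:1312.6423.

[CS] J. H. Conway and D. A. Smith, *On Quaternions and Octonions*, A K Peters, 2003.

[F] D. M. Freeman, *Invertible Carnot groups*, Anal. Geom. Metr. Spaces 2 (2014), 248–257; arXiv:1408.4765.

[FL] D. Freeman and E. Le Donne, *Toward a quasi-Möbius characterization of invertible homogeneous metric spaces*, arXiv:1812.03313.

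[K] L. Kramer, *Two-transitive Lie groups*, J. Reine Angew. Math. 563 (2003), 83–113.

[M] R. Montgomery, *A Tour of Subriemannian Geometries, Their Geodesics and Applications*, Amer. Math. Soc., 2002.

[OW] A. Ottazzi and B. Warhurst, *Contact and 1-quasiconformal maps on Carnot groups*, J. Lie Theory 21 (2011), 787–811.

[T] N. Tanaka, *On differential systems, graded Lie algebras and pseudo-groups*, J. Math. Kyoto Univ. 10 (1970), 1–82.
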